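# High energy limit of the CUJET model: running coupling energy loss at all orders in opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running coupling calculations in the CUJET model suggest that the radiative energy loss of a jet becomes independent of its energy $E$. We derive the large-$E$ limit analytically, at all orders in opacity and for any density profile and parton mass. The loss does not approach a nonzero constant. It falls as $\ln\ln E/\ln^2E$, with a coefficient fixed by the first time moment of the plasma density. A nonzero constant is reached if only the emission vertex runs, and we compute it. When all vertices run, the induced spectrum also becomes negative at every fixed gluon energy fraction. A smooth kinematic limit on the gluon angle changes the rate at which the loss vanishes, but not the fact that it does.

## 1. Introduction

This paper solves the high energy limit of the running coupling prescription introduced in CUJET by Buzzatti and Gyulassy [1]. In that prescription the scattering vertices run with the momentum transfer, and the emission vertex runs with the virtuality $k^2/[x(1-x)]$. At first order in the DGLV opacity series [2], they found numerically that the index $a$ in $\Delta E\propto E^a$ drops from $1/4$–$1/3$ to about zero. CUJET2.0 reproduced this behavior [3].

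Zakharov, including all rescatterings, later found that with this scale the soft spectrum falls by 23–30% between $E=20$ and $150$ GeV, and he argued for a different scale [4]. The closest analytic work is the renormalization group treatment of Ke and Vitev [5]. It is first order in opacity, evaluates the coupling at the evolution scale, and gives a loss that saturates. We know of no previous derivation of the asymptotic law for the CUJET prescription, even at first order.

We obtain:

(1) the asymptotic energy loss at all orders in opacity, with its subleading constant and an error bound;

(2) its explicit form when zero, one or two scattering couplings run;

(3) its independence of the quark mass, up to power corrections;

(4) the sign of the hard gluon spectrum;

(5) the effect of kinematic limits.

Two of our tools have precedents. Multiple scattering is controlled by a fixed coupling sum rule, analogous to Bell's for QED bremsstrahlung [6]. Arnold observed the corresponding equality with the first order result at leading logarithm [7]. We also use the fact that, at fixed coupling, small momentum transfers cancel in the first order spectrum [8]. The running of the emission vertex spoils this cancellation, and this drives our results.

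## 2. CUJET model

A parton of energy $E$, mass $M$ and Casimir $C_R$ is created at $t=0$ and leaves the plasma at $t=L$. It radiates a gluon of energy $\omega=xE$ and transverse momentum $\mathbf k$. The coupling is

$$\alpha_s(Q^2)=\alpha\big(\ln (Q^2/\Lambda^2)\big),\qquad \alpha(y)=\frac1{b\max(y,y_0)},\qquad b=\frac9{4\pi},\quad y_0>0. \tag{1}$$

We measure momenta in units of the freezing scale $Q_0=\Lambda e^{y_0/2}$ and write $\ell_q=\ln(q^2/\Lambda^2)$.

The gluon is kicked at an isotropic rate $\sigma_t(q)\,d^2q$. We assume only that

$$0\le\sigma_t(q)\le\frac{A}{q^2(1+q^2)\ln^\nu(2+q^2)},\qquad \nu\in\{0,1,2\}. \tag{2}$$

The main example is the HTL potential

$$\sigma_t(q)=\frac{\kappa_t\,\alpha_s^\nu(q^2)}{\pi q^2(q^2+\mu_t^2)}, \tag{3}$$

with $\kappa_t$, $\mu_t$ and $\kappa_t/\mu_t^2$ bounded. CUJET has $\nu=2$ and $\kappa_t=18\pi\rho_t(4+n_f)/(16+9n_f)$, where $\rho_t$ is the density along the path [3].

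Masses enter through $\chi^2=m_g^2(1-x)+M^2x^2$ and $\mathbf H(\mathbf k)=\mathbf k/(k^2+\chi^2)$. We take $m_g>0$ constant along the path, or else $m_g=M=0$.

Define the collision operator $\mathcal C_tg(\mathbf p)=\int d^2q\,\sigma_t\,[g(\mathbf p)-g(\mathbf p+\mathbf q)]$. The soft gluon opacity series is summed by the BDMPS-Z formula [9], which we use in momentum space [10]. Its emission amplitude $\boldsymbol\psi(t,\mathbf p)$ solves

$$\partial_t\boldsymbol\psi=z\,\mathbf p-\big[z(p^2+\chi^2)+\mathcal C_t\big]\boldsymbol\psi,\qquad \boldsymbol\psi(0)=0,\qquad z=\frac i{2\omega}. \tag{4}$$

The induced spectrum is $\omega\,dN/d\omega\,d^2k=\alpha_sC_R\,n(L,\mathbf k)/\pi^2$, where

$$n=n_{\rm in}-2\mathbf H\cdot{\rm Re}\,\boldsymbol\psi,\qquad (\partial_t+\mathcal C_t)n_{\rm in}=\mathbf k\cdot{\rm Im}\,\boldsymbol\psi/\omega,\qquad n_{\rm in}(0)=0.$$

Differentiating $n$ and using (4) gives

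$$(\partial_t+\mathcal C_t)\,n(t,\mathbf k)=2\int d^2q\,\sigma_t\,[\mathbf H(\mathbf p)-\mathbf H(\mathbf k)]\cdot{\rm Re}\,\boldsymbol\psi(t,\mathbf p).$$

Here and below $\mathbf k=\mathbf p+\mathbf q$. For a radial weight $w$, it follows that $I[w]\equiv\int d^2k\,w\,n(L,\mathbf k)={\rm Re}\,F[w]$, with

$$F[w]=2\int_0^Ldt\int d^2p\;\boldsymbol\psi\cdot\mathbf D^\chi[w_t],\qquad \mathbf D^\chi[g](\mathbf p)=\int d^2q\,\sigma_t\,g(\mathbf k)\,[\mathbf H(\mathbf p)-\mathbf H(\mathbf k)]. \tag{5}$$

In this formula $w_t(\mathbf k)=\mathbb E\,w(\mathbf k+\mathbf X)$, where $\mathbf X$ is the random total kick received between $t$ and $L$.

The running emission vertex is one choice of weight:

$$x\frac{dN}{dx}=\frac{C_R}{\pi^2}I[w^x],\qquad w^x(k)=f(x)\,\alpha_s\!\left(\frac{k^2}{x(1-x)}\right),\qquad \Delta E=\int_0^Ed\omega\;x\frac{dN}{dx}. \tag{6}$$

The factor $f$ is Lipschitz with $f(0)=1$, for instance $1$ or $1-x+x^2/2$. At first order in $\sigma$, Eq. (6) is Eq. (2.4) of [3] with $f=1$, $x_+=x_E$ and no kinematic limits. Limits are restored in Theorem 3.

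Let $F_1$ and $I_1$ denote the first order terms at $\chi=0$. The remainder $R[w]=I[w]-I_1[w]$ then contains all higher orders and all mass effects. We also define

$$\hat q_t(P^2)=\int d^2q\,\sigma_t\min(q^2,P^2),\qquad \hat q_t'=\frac{d\hat q_t}{d\ln P^2}.$$

For $\nu=2$, $\hat q_t(\infty)$ is finite, as noted in [11].

## 3. Results

### 3.1 Energy dependence

Set $Q^2=E/L$, $\ell=\ln(Q^2/\Lambda^2)$ and $f_0=\int_0^1(f-1)\,dx/x$. Limits are taken as $E\to\infty$ with the medium and the masses fixed.

**Theorem 1.** *At all orders in opacity,*

$$\Delta E=\frac{C_R}{2b\,\ell^2}\left[\int_0^Ldt\,t\int_{q<Q}d^2q\,\sigma_t\,q^2(\ell_q-1-f_0)+B\right]+O\!\left(\frac{\ln\ell}{\ell^{1+\nu}}\right). \tag{7}$$

*The constant*

$$B=-\frac2{\pi^2}\int_0^\infty d\omega\,R[\ln(k^2/\omega)]\Big|_{\chi=m_g}$$

*is an absolutely convergent integral, independent of $E$ and $M$. The size of $B$ and the error are bounded uniformly over kernels obeying (2). For $m_g>0$, changing $M$ changes $\Delta E$ by $O(E^{-1/8})$.*

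Insert (3) into (7) and let $K=\int_0^Lt\,\kappa_t\,dt$. The $q$ integral gives

$$\Delta E=\begin{cases}\dfrac{C_RK}{4b}+O(\ell^{-1}\ln\ell), & \nu=0,\\[2ex] \dfrac{C_RK}{2b^2\,\ell}+O(\ell^{-2}\ln\ell), & \nu=1,\\[2ex] \dfrac{C_RK}{2b^3}\,\dfrac{\ln\ell+c_0}{\ell^2}+O(\ell^{-3}\ln\ell), & \nu=2,\end{cases} \tag{8}$$

where $c_0$ is a constant fixed by (7).

The constant behavior suggested in [1] therefore holds when only the emission vertex runs. In the full prescription the loss is eventually positive and tends to zero, with $\Delta E(E^2)/\Delta E(E)\to1/4$. The leading terms do not depend on the screening mass, the frozen coupling or the parton masses. Multiple scattering first enters through $c_0$.

Equation (8) also suggests why a numerical study sees $a\approx0$. With $\ell_*=e^{-c_0}$, the function $\ell^{-2}\ln(\ell/\ell_*)$ has index

$$a=\frac1\ell\left[\frac1{\ln(\ell/\ell_*)}-2\right].$$

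This vanishes at $\ell=\sqrt e\,\ell_*$ and afterwards never falls below $-1/(e\ell_*)$. At leading logarithm, with $\mu\approx Q_0$ and frozen coupling $0.4$, one has $\ell_*\approx y_0\approx3.5$. For $\Lambda=0.2$ GeV and paths of a few fm, the loss then peaks at $E$ of order $10^2$ GeV, and $-0.11<a<0$ beyond the peak. These numbers are estimates and are not part of the theorem.

**Theorem 2.** *Let $\nu=2$. At every fixed $x\in(0,1)$,*

$$x\frac{dN}{dx}=-\frac{C_Rf(x)}{2b\,xE\,\ell^2}\left[\int_0^Ldt\,t\,\hat q_t(\infty)+O(1/\ell)\right]. \tag{9}$$

*Moreover, $\int_0^Ed\omega\,|x\,dN/dx|=O(1/\ell)$.*

At large $E$ the spectrum (6) thus cannot be the intensity of a Poisson process. Discarding its negative part does not restore a constant loss.

**Theorem 3.** *(i) A limit $q^2<4ET$, with $T$ fixed, preserves (8), with $c_0$ replaced by $O(1)$.*

*(ii) Let $\Theta$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Inserting $\Theta(k/\omega)$ in (6) changes $\Delta E$ by*

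$$-\alpha_s(Q^2)\,E_{\rm out}+O(\ell^{-2}),\qquad E_{\rm out}=\frac{C_R}{\pi^2}\int_0^\infty d\omega\,I[1-\Theta(k/\omega)]\Big|_{\chi=m_g},$$

*where $E_{\rm out}$ is finite and independent of $E$.*

With the angular limit, the constant for $\nu=0$ is unchanged, and $\Delta E=O(1/\ell)$ for $\nu=1,2$. For $\nu=2$ the new term, if nonzero, eventually dominates (8). It measures radiation at $k\gtrsim\omega$, where the small angle formula is itself unreliable.

The rest of this section proves the three theorems. Constants implied by $\lesssim$ do not depend on $E$, $\omega$ or $x$, and $\bar p=1+p$.

### 3.2 Higher orders and masses

Define $\varrho(\omega)=\min(\omega^{-3/4},\omega^{-5/4})$ and the norm

$$\|w\|=\|w\|_{L^3(k<2)}+\sup_{k\ge1}k^{-1/4}\big(|w|+k|\nabla w|+k^2|\nabla^2w|\big),$$

where $\nabla^2w$ is the matrix of second derivatives. Powers of $\ln k$ have finite norm. The kink of (1) lies at $k\le1/2$, so $\|w^x\|\lesssim1$.

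**Lemma 1.** *Uniformly for bounded $\chi$:*

*(a) $|R[w](\omega)|\lesssim\|w\|\,\varrho(\omega)$.*

*(b) $\int_0^\infty R[1]\,d\omega=0$ at fixed $\chi$.*

*(c) If $\chi$ and $\chi'$ are bounded away from zero, replacing one by the other changes $R[w]$ by at most a constant times*

$$(\|w\|+\|w\|_\infty)\,|\chi^2-\chi'^2|\,(1+\omega^{-1})(\omega^{-1/2}+\omega^{-3/4}).$$

**Proof.** We allow any complex $z$ with ${\rm Re}\,z\ge0$.

*Step 1: the amplitude.* For $0<s<2$,

$$\mathbb E|\mathbf X|^s\le\int dt\int d^2q\,\sigma_t\,q^s<\infty.$$

To see this, write $|\mathbf X|^s\propto\int d^2r\,(1-\cos\mathbf X\cdot\mathbf r)/r^{2+s}$ and apply $1-e^{-v}\le v$ to the characteristic function of $\mathbf X$.

The propagator $U$ of (4) is an average over kick histories, weighted by $\exp[-z\int(p_\tau^2+\chi^2)d\tau]$. Hence

$$|Ug(\mathbf p)|\le\mathbb E|g(\mathbf p+\mathbf X)|,$$

with $\mathbf X$ the kick in the relevant time interval. The same representation shows that $\boldsymbol\psi$ is analytic for ${\rm Re}\,z>0$, continuous up to the boundary, and real for $z>0$.

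Without collisions, the solution of (4) is

$$\boldsymbol\psi_\chi=zt\,\mathbf p\,\varphi\big(zt(p^2+\chi^2)\big),\qquad\varphi(s)=\frac{1-e^{-s}}s.$$

For ${\rm Re}\,s\ge0$, $\varphi$ and its first two derivatives are $O(1/(1+|s|))$. Therefore

$$|\boldsymbol\psi_\chi|\lesssim|z|^{1/2},\quad|\nabla\boldsymbol\psi_\chi|\lesssim|z|,\quad|\nabla^2\boldsymbol\psi_\chi|\lesssim|z|^2p,\quad|\boldsymbol\psi_\chi-\boldsymbol\psi_0|\lesssim\min(|z|^{1/2},|z|^{3/2}).$$

By isotropy, $\mathcal C_t\boldsymbol\psi_\chi$ is the integral of a symmetric second difference. That difference is bounded by each of $|z|^{1/2}$, $|z|q$ and $|z|^2q^2(p+q)$. Taking weighted geometric means, it is also bounded by $|z|^{3/4}q^{1/2}$ and by $|z|^{5/4}q^{5/4}(p+q)^{1/4}$. Both are integrable against $\sigma_t$.

Duhamel's formula $\boldsymbol\psi-\boldsymbol\psi_\chi=-\int ds\,U\mathcal C_s\boldsymbol\psi_\chi$ now gives

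$$|\boldsymbol\psi-\boldsymbol\psi_0|\lesssim\bar p^{\,1/4}\min(|z|^{3/4},|z|^{5/4}),\qquad|\boldsymbol\psi|\lesssim|z|^{1/2}+|z|^{3/4}. \tag{10}$$

*Step 2: the weight.* Put $\mathbf Z_t=\mathbf D^\chi[w_t]-\mathbf D^0[w]$. We claim that

$$\int d^2p\,\Big(\bar p^{\,1/4}|\mathbf D^\chi[w_t]|+\bar p^{\,3/2}|\mathbf Z_t|\Big)\lesssim\|w\|. \tag{11}$$

We use $|\mathbf H(\mathbf p)-\mathbf H(\mathbf k)|\le q/(pk)$. This holds because $\mathbf H$ is the planar projection of the inversion of $(\mathbf k,\chi)$ in the unit sphere. Normalize $\|w\|=1$, and split $w=w_<+w_>$ with a smooth cutoff between $k=1$ and $k=2$.

First consider $w_<$. The function $k^{-1}\int d^2q\,\sigma_t\,q\,\bar p^{\,3/2}/p$ is $O(k^{-1}\ln(2/k))$ for $k<1$ and is bounded for $k>1$. By Hölder's inequality, $\int d^2p\,\bar p^{\,3/2}|\mathbf D^\chi[g]|\lesssim1$ for every translate $g$ of $w_<$. The same then holds for the average $(w_<)_t$.

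Next, suppose $|g|\lesssim\bar k^{\,\eta}$ and $|\nabla g|\lesssim\bar k^{\,\eta-1}$, with $|\eta|<1$. Then

$$|\mathbf D^\chi[g]|\lesssim p^{-1}\ln(2/p)\quad(p\le1),\qquad|\mathbf D^\chi[g]|\lesssim p^{\eta-3}\ln(2p)\quad(p\ge1). \tag{12}$$

The first bound follows from the inequality for $\mathbf H$. For the second, split the $q$ integral at $p/2$:

- For $q<p/2$, the term linear in $\mathbf q$ averages to zero and the rest is $O(q^2p^{\eta-3})$.
- For $q>p/2$, use $\sigma_t\lesssim q^{-4}$ and $|\mathbf H(\mathbf p)-\mathbf H(\mathbf k)|\le1/p+1/k$.

Equation (12) applies to $w_>$ with $\eta=1/4$. It applies to $(w_>)_t-w_>$ with $\eta=-3/4$. For this, use the mean value theorem when $|\mathbf X|<k/2$, and the moments of order $1$ and $7/4$ otherwise.

Finally, the mass correction $\delta\mathbf H=-\chi^2\mathbf k/[k^2(k^2+\chi^2)]$ obeys $|\delta\mathbf H|\lesssim1/(k\bar k^2)$, and $|\nabla\delta\mathbf H|\lesssim k^{-4}$ for $k\ge1$. The same split in $q$ gives $|(\mathbf D^\chi-\mathbf D^0)[w_>]|\lesssim p^{-15/4}$ for $p\ge2$. These estimates prove (11).

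They also justify the exchange of integrations leading to (5) for bounded $w$. Indeed,

$$\boldsymbol\psi=\mathbf H-U\mathbf H-\int ds\,U\mathcal C_s\mathbf H$$

is bounded and lies in $L^1+L^3$, hence in $L^3$, while $\int d^2q\,\sigma_tq/(pk)$ lies in $L^{3/2}(d^2p)$.

*Step 3: conclusion.* We have

$$F-F_1=2\int dt\int d^2p\,\Big[(\boldsymbol\psi-\boldsymbol\psi_0)\cdot\mathbf D^\chi[w_t]+\boldsymbol\psi_0\cdot\mathbf Z_t\Big],\qquad|\boldsymbol\psi_0-zt\,\mathbf p|\lesssim|z|^{5/4}p^{3/2}.$$

By (10) and (11), $F-F_1=O(|z|^{3/4})$ for $|z|\ge1$. For $|z|\le1$,

$$F-F_1=cz+O(|z|^{5/4}),\qquad c=2\int dt\,t\int d^2p\;\mathbf p\cdot\mathbf Z_t.$$

Since $c$ is real and the physical $z$ is imaginary, (a) follows.

For $w=1$ we have $\mathbf Z_t=\mathcal C_t\delta\mathbf H$, with $\delta\mathbf H$ integrable. Cut off the factor $\mathbf p$ smoothly at radius $r$, and move $\mathcal C_t$ onto it. The result is bounded uniformly by a constant times $\int d^2q\,\sigma_t\min(q,q^2/r)$, which vanishes as $r\to\infty$. Hence $c=0$.

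We may therefore rotate $\int_0^\infty(F-F_1)\,d\omega$ onto the positive imaginary $\omega$ axis. There the integrand is real and $d\omega$ is imaginary, which proves (b).

For (c), let $\epsilon=|\chi^2-\chi'^2|$. The change in $\boldsymbol\psi$ solves (4) with a source of modulus $\epsilon|z||\boldsymbol\psi|$, so it is $O(\epsilon|z|\sup|\boldsymbol\psi|)$. The change in $\nabla\mathbf H$ is $O(\epsilon)$ in $L^1$, so the change in $\mathbf D^\chi[w_t]$ is $O(\epsilon\|w\|_\infty)$ in $L^1$. Now apply (10) and (11). ∎

### 3.3 First order

In $I_1$, substitute $u=p^2t/(2\omega)$. This gives exactly

$$I_1[w]=\frac{\pi^2}{2\omega}\int_0^Ldt\,t\,\big\langle G_t[w](P)\big\rangle,\qquad G_t[w](P)=P^2\!\int d^2q\,\sigma_t\,w(k)\,\frac{\mathbf q\cdot\mathbf k}{k^2}. \tag{13}$$

Here $|\mathbf p|=P=(2\omega u/t)^{1/2}$, and $\langle\cdot\rangle$ is the average with probability measure $\frac2\pi(1-\cos u)\,du/u^2$ on $u>0$.

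Let $v=q^2/P^2$. Expanding in Fourier series in the angle between $\mathbf p$ and $\mathbf q$ gives two angular averages:

$$\overline{\frac{\mathbf q\cdot\mathbf k}{k^2}}=\theta(v-1),\qquad\overline{\frac{\mathbf q\cdot\mathbf k}{k^2}\ln\frac{k^2}{P^2}}=\begin{cases}-\ln(1-v),&v<1,\\ \ln(v-1),&v>1.\end{cases}$$

Write the second as $\min(v,1)+h(v)$. Then

$$G_t[1]=\hat q_t',\qquad G_t[\ln(k^2/P^2)]=\hat q_t+e_t,\qquad e_t(P)=P^2\!\int d^2q\,\sigma_t\,h(v). \tag{14}$$

The function $h$ is $O(v^2)$ at small $v$ and satisfies

$$\int_0^\infty h(v)\,\frac{dv}{v^2}=\sum_{j\ge2}\frac1{j(j-1)}-1=0. \tag{15}$$

The following consequence of (2) will be used repeatedly. Suppose a function of $\mathbf q/P$ is $O((q/P)^3)$ near zero, is locally integrable, and grows at most as a power of $\ln(q/P)$. Then its integral against $P^2\sigma_t\,d^2q$ is $O(\vartheta(P))$, where

$$\vartheta(P)=\min\big(P,\ \ln^{-\nu}(2+P^2)\big).$$

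This is checked by splitting the integral at $q=P/2$ and $q=2P$. It shows that $\hat q_t'$ and $e_t$ are $O(\vartheta)$. Together with (15), it also gives

$$\int_0^{P^2}e_t\,d\ln P'^2=P^2\!\int d^2q\,\sigma_t\,v\!\int_v^\infty h(v')\,\frac{dv'}{v'^2}=O(\vartheta(P)). \tag{16}$$

For $Y\ge2y_0$ and all real $y$, the coupling obeys

$$|\alpha(Y+y)-\alpha(Y)-\alpha'(Y)\,y|\lesssim(y^2+|y|^3)/Y^3. \tag{17}$$

For $|y|\le Y/2$ this is Taylor's theorem, and otherwise it follows from the boundedness of $\alpha$. Away from the kink, the first two $y$ derivatives of the remainder are $O((1+|y|^3)/Y^3)$.

Now define

$$P_0^2=2Eu/t,\qquad\lambda=\ln(P_0^2/\Lambda^2)=\ell+\ln(2Lu/t),\qquad\lambda_x=\lambda-\ln(1-x).$$

Then $P^2=xP_0^2$ and $w^x(k)=f(x)\,\alpha(\lambda_x+\ln(k^2/P^2))$. For $\lambda\ge2y_0$, Eqs. (14) and (17) yield

$$G_t[w^x]=f(x)\Big\{\alpha(\lambda_x)\,\hat q_t'(P^2)+\alpha'(\lambda_x)\big[\hat q_t(P^2)+e_t(P)\big]\Big\}+O\big(\lambda^{-3}\vartheta(P)\big). \tag{18}$$

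The first term in braces is the usual hard scattering contribution. The term $\alpha'\hat q_t$ is negative and comes from momentum transfers softer than $P$.

For every $\lambda$ there is also the crude bound

$$|G_t[w^x]|\lesssim\min(P,\ln(2+P)), \tag{19}$$

because $w^x$ is bounded and Lipschitz in $\ln k$.

### 3.4 Proof of the theorems

**Theorem 1.** We treat $R$ first. By Lemma 1(a), the range $\omega>\sqrt E$ contributes $O(E^{-1/8})$. For $\omega<\sqrt E$, Lemma 1(c) lets us replace $\chi$ by $m_g$ at a total cost $O(E^{-1/4})$. Since $I_1$ contains no masses, this proves the statement about $M$.

For $\omega<\sqrt E$, Eq. (17) gives

$$\big\|w^x-\alpha(\ell)-\alpha'(\ell)\ln(k^2L/\omega)\big\|\lesssim\ell^{-3}(1+|\ln\omega|)^3. \tag{20}$$

Integrate using Lemma 1(a). By Lemma 1(b), the terms $\alpha(\ell)$ and $\alpha'(\ell)\ln L$ drop out, leaving

$$\frac{C_R}{\pi^2}\int_0^Ed\omega\,R[w^x]=\frac{C_RB}{2b\,\ell^2}+O(\ell^{-3}). \tag{21}$$

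By (13), the first order contribution to $\Delta E$ is

$$\frac{C_R}2\int dt\,t\,\langle\mathcal G_t\rangle,\qquad\mathcal G_t=\int_0^1\frac{dx}x\,G_t[w^x](\sqrt x\,P_0).$$

The region $\lambda<\ell/2$ requires $u<e^{-\ell/2}$. By (19) it contributes $O(\ell^2e^{-\ell/2})$.

Elsewhere we integrate (18) over $x$, using three bounds:

$$\int_0^1\frac{dx}x\,\vartheta(P)\lesssim\lambda^{2-\nu},\qquad\hat q_t(P_0^2)\lesssim\lambda^{2-\nu},\qquad\int_0^1dx\,\big(1+|\ln(1-x)|\big)\,\vartheta(P)\lesssim\lambda^{-\nu}.$$

Up to errors $O(\lambda^{-1-\nu})$, these allow us to replace $\lambda_x$ by $\lambda$, and to replace $f$ by $1$ in the $\hat q_t'$ and $e_t$ terms. The $e_t$ term is then negligible by (16). We obtain

$$\mathcal G_t=\alpha(\lambda)\,\hat q_t(P_0^2)+\alpha'(\lambda)\left[\int_0^{P_0^2}\hat q_t\,d\ln P^2+f_0\,\hat q_t(P_0^2)\right]+O(\lambda^{-1-\nu}).$$

The definition of $\hat q_t$ gives

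$$\hat q_t(P_0^2)=\int_{q<P_0}d^2q\,\sigma_tq^2+O(\lambda^{-\nu}),$$

$$\int_0^{P_0^2}\hat q_t\,d\ln P^2=\int_{q<P_0}d^2q\,\sigma_tq^2(1+\lambda-\ell_q)+O(\lambda^{-\nu}).$$

Since $\alpha(\lambda)+\lambda\alpha'(\lambda)=0$, the terms proportional to $1/\lambda$ cancel. What remains is

$$\mathcal G_t=\frac1{b\lambda^2}\int_{q<P_0}d^2q\,\sigma_t\,q^2(\ell_q-1-f_0)+O(\lambda^{-1-\nu}). \tag{22}$$

The $\lambda$ derivative of the main term is $O(\lambda^{-1-\nu}\ln\lambda)$, and $\int dt\,t\,\langle|\lambda-\ell|\rangle$ is finite and independent of $E$. We may therefore set $\lambda=\ell$ and $P_0=Q$ within the stated error. Adding (21) gives (7). Only the bound (2) on the kernel was used, which gives the uniformity. ∎

**Theorem 2.** At fixed $x$, Lemma 1(a) gives $R=O(E^{-5/4})$. The region $\lambda<\ell/2$ is negligible as before. Elsewhere, in (18), $\alpha\hat q_t'$, $\alpha'e_t$ and the remainder are all $O(\ell^{-3})$, while

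$$\alpha'(\lambda_x)\,\hat q_t(P^2)=-\frac{\hat q_t(\infty)}{b\,\ell^2}+O\!\left(\frac{1+|\lambda-\ell|}{\ell^3}\right).$$

Inserting this in (13) gives (9).

For the second statement, integrate the absolute value of (18). Since $\hat q_t$ is bounded and $\int\vartheta\,d\ln P$ is finite, each term contributes $O(1/\ell)$. Lemma 1(a) and (20) give the same bound for $R$. ∎

**Theorem 3.** (i) The truncated kernel still obeys (2), so (7) holds with $B$ bounded. The ratio $4ET/Q^2$ is fixed, so the $q$ integral in (7) changes by at most $O(\ell^{1-\nu})$. This lies within the error of (7).

(ii) For a weight $g$, put $g_\omega=g\,[1-\Theta(k/\omega)]$, so that $\|g_\omega\|\lesssim\|g\|$. We show that

$$|I[g_\omega](\omega)|\lesssim\|g\|\,\varrho(\omega). \tag{23}$$

For $R$, this is Lemma 1(a). For $I_1$ with $\omega\le4$, it follows from $|\boldsymbol\psi_0|\lesssim\omega^{-1/2}$ and (11). For $\omega>4$ there are two cases:

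- If $P>\omega/4$, Eq. (12) gives $|G_t[g_\omega]|\lesssim\|g\|P^{1/4}\ln(2P)$.
- If $P<\omega/4$, only $q>\omega/4$ contributes, and $|G_t[g_\omega]|\lesssim\|g\|P^2\omega^{-7/4}$.

In both cases $|G_t[g_\omega]|\lesssim\|g\|P^{3/2}/\omega$. Since $\langle u^{3/4}\rangle$ is finite, (13) gives $|I_1[g_\omega]|\lesssim\|g\|\,\omega^{-5/4}$, which proves (23).

Now take $g=w^x$. Discard $\omega>\sqrt E$ and replace $\chi$ by $m_g$ as before, then insert (20). The term $\alpha(\ell)$ gives $-\alpha_s(Q^2)E_{\rm out}$. By (23), the other terms are $O(\ell^{-2})$. ∎

## 4. Conclusions

We have determined the high energy limit of the running coupling CUJET radiative energy loss at all orders in opacity. In the small angle formula with all vertices running, the loss falls as $\ln\ln E/\ln^2E$, and its dependence on quark mass is power suppressed. The flat index reported in [1] is consistent with a broad maximum, but the loss has no nonzero limit. The running coupling collisional loss does tend to a nonzero constant [12], so it eventually dominates in this model.

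These results concern the prescription (6), not full QCD. The negative spectrum (9) comes from evaluating the emission coupling at the final gluon momentum, and it is an analytic reason to revisit that choice, as urged in [4]. We have not evaluated $B$ numerically. Nor have we treated a sharp limit on $k$, the restriction $q<k$ used in [3], or a time dependent gluon mass. Since the corrections are logarithmic, a quantitative comparison with $R_{AA}$ at LHC energies still requires numerical work.
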